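\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}

\title{Compacted trees and minimal automata admit\\ complete Airy expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compacted tree stores a tree as a directed acyclic graph in which every distinct subtree occurs once. We prove that the number of compacted binary trees of size $n$ is asymptotic to
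\[
\gamma\, n!\,4^n e^{3a_1n^{1/3}}n^{3/4}
\]
for a constant $\gamma>0$, where $a_1$ is the largest root of the Airy function. This was conjectured by Elvey Price, Fang, and Wallner. For every $k\ge2$ we obtain expansions to all orders for relaxed $k$-ary trees, compacted $k$-ary trees, and minimal automata of finite languages over $k$ letters. We also describe the terms beyond all orders: each root of the Airy function gives one Borel-summed series, and finitely many of these series determine the count up to an error on the scale of the next root. The proof combines exact solutions of the recurrence away from its boundary, a Volterra equation, and a spectral gap estimate.
\end{abstract}

\section{Introduction}

Sharing all repeated subtrees of a tree produces a directed acyclic graph known as a compacted tree~\cite{FSS}. If sharing is allowed but not enforced, the result is a relaxed tree~\cite{GGKW}. Elvey Price, Fang, and Wallner~\cite{EFW} proved that the numbers of relaxed and compacted binary trees of size $n$ are $\Theta(n!\,4^ne^{3a_1n^{1/3}}n^\alpha)$, with $\alpha=1$ and $\alpha=3/4$ respectively. They conjectured that both estimates can be sharpened to asymptotic equivalents, and in \cite[Section~3.4]{EFW} they postulated an expansion in powers of $n^{-1/3}$. We prove these statements for every arity, with a remainder smaller than every power of $n$.

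Fix $k\ge2$. Let $r_n$ and $c_n$ count relaxed and compacted $k$-ary trees of size $n$. Let $m_n$ count the minimal deterministic automata, with $n$ states besides the dead state, that recognize a finite language over $k$ letters. Write $0>a_1>a_2>\cdots$ for the roots of the Airy function $\Ai$, and put
\[
q=k-1,\qquad \sigma=\frac{kq}{2},\qquad \lambda=\frac{k^k}{q^q},\qquad p_j=3\sigma^{1/3}a_j .
\]
Let $u_n$ be any one of the sequences $r_n$, $c_n$, $2^{1-n}m_n$. For $k=2$ set $\alpha=1,\frac34,\frac78$ respectively, and for $k\ge3$ set $\alpha=(2k-1)/3$ in all three cases.

\begin{theo}\label{theo:main}
There are a constant $\gamma>0$ and polynomials $\delta_l\in\Q[p]$, beginning with
\[
\delta_0=1,\qquad \delta_1(p)=\frac{3k^2+21k-1}{405\,k(k-1)}\,p^2,
\]
such that for every fixed $M\ge1$, as $n\to\infty$,
\begin{equation}\label{eq:poincare}
u_n=\gamma\,n!^{\,q}\lambda^ne^{p_1n^{1/3}}n^\alpha
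\Big(\sum_{l<M}\delta_l(p_1)\,n^{-l/3}+O(n^{-M/3})\Big).
\end{equation}
Moreover, for every fixed $\rho$ with $0<\rho<p_1-p_2$,
\begin{equation}\label{eq:truncated}
u_n=\gamma\,n!^{\,q}\lambda^ne^{p_1n^{1/3}}n^\alpha
\Big(\sum_{l<\rho n^{1/3}}\delta_l(p_1)\,n^{-l/3}+O\big(e^{-\rho n^{1/3}}\big)\Big).
\end{equation}
\end{theo}

For example, compacted binary trees satisfy
\[
c_n=\gamma\,n!\,4^ne^{3a_1n^{1/3}}n^{3/4}\Big(1+\frac{53a_1^2}{90\,n^{1/3}}+O(n^{-2/3})\Big).
\]
Theorem~\ref{theo:main} comes from the first term of an expansion that runs over all roots of $\Ai$. Let $\Omega_j$ be the complex plane with the half-line $[p_j-p_{j+1},\infty)$ removed, and, if $j\ge2$, also the half-line $(-\infty,p_j-p_{j-1}]$.

\begin{theo}\label{theo:modes}
For every $j\ge1$ the series $B_j(\xi)=\sum_{l\ge0}\delta_l(p_j)\xi^l/l!$ converges near $0$ and extends holomorphically to $\Omega_j$. Put
\[
L_{j,R}(n)=\Re\Big(n^{1/3}\int_0^{(1+\ii)R}B_j(\xi)\,e^{-\xi n^{1/3}}\,d\xi\Big),
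\]
the integral being taken along a segment. There are real constants $\gamma_1=\gamma,\gamma_2,\gamma_3,\dots$ such that, for every fixed $J\ge1$ and $R>p_1-p_{J+1}$,
\begin{equation}\label{eq:modes}
u_n=n!^{\,q}\lambda^nn^\alpha\Big(\sum_{j=1}^J\gamma_j\,e^{p_jn^{1/3}}L_{j,R}(n)+O\big(e^{p_{J+1}n^{1/3}}\big)\Big).
\end{equation}
\end{theo}

As far as we know, the best published results for these sequences are $\Theta$-estimates. Besides~\cite{EFW}, these are due to Elvey Price, Fang, and Wallner~\cite{EFWdfa} for automata with $k=2$, and to Ghosh Dastidar and Wallner~\cite{GW} for relaxed trees of any arity. The latter paper gives recurrences for compacted trees and automata with $k\ge3$, but not their asymptotics. For $k=2$ the coefficients in \eqref{eq:poincare} can be generated formally from the ansatz of \cite[Section~3.3]{EFW}, and we claim no priority for their values.

The closest recent work concerns tree-child networks, for which Fuchs, Yu, and Zhang~\cite{FYZ} had proved a $\Theta$-estimate of the same type. Pons Viver~\cite{PV} found the leading constant and three corrections from an exact integral with a cubic saddle point. Maci\'a and Stufler~\cite{MS} obtained an expansion to every fixed order, by building a formal profile and proving contraction through convergence to an Airy semigroup in $L^1$. The Airy operator appears as a limit of transfer operators also in the work of Ioffe, Shlosman, and Velenik~\cite{ISV}. The main theorems of \cite{PV,MS} have polynomial remainders and do not cover the sequences studied here.

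Our proof shares with \cite{MS} the plan of comparing the true solution with approximate ones, and with \cite{PV} the use of a cubic saddle whose leading contribution vanishes at a root of $\Ai$. To get past polynomial remainders, we superpose product-form solutions that satisfy the recurrence exactly away from the boundary. The boundary condition then becomes a Volterra equation with an entire kernel, which we solve in the manner usual in Borel summation~\cite{Costin}. An energy identity in $\ell^2$ shows that the solutions so constructed account for the whole sequence. The argument is the same for all $k$ and for all three families, and it needs no computer algebra.

Two questions remain open. We do not find a closed form for $\gamma$. We also do not prove that $\gamma_j\neq0$ for $j\ge2$ or that $B_1$ is singular at $p_1-p_2$, so we do not claim that the range of $\rho$ in \eqref{eq:truncated} is the largest possible.

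\paragraph{Plan of the article.}
Section~\ref{sec:rec} derives a recurrence common to the tree families and writes it in operator form. Section~\ref{sec:heur} motivates the shape of the result. In Section~\ref{sec:approx} we construct one approximate solution for each Airy root, and in Section~\ref{sec:proof} we prove the two theorems for trees. Section~\ref{sec:dfa} treats automata.

\section{A common two-parameter recurrence}\label{sec:rec}

The encoding and the recurrences below are those of \cite{EFW,GW} in different coordinates. We recall the short arguments.

\begin{definition}
A \emph{relaxed $k$-ary tree} of size $n$ is a directed acyclic graph with one sink and $n$ internal nodes, all reachable from a root, in which each internal node has $k$ outgoing edges numbered $1,\dots,k$. The targets of these edges form the \emph{tuple} of the node. The tree is \emph{compacted} if its internal nodes have pairwise distinct tuples. Trees are counted up to isomorphism preserving the edge numbers.
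\end{definition}

By induction from the sink, a relaxed tree is compacted exactly when distinct nodes unfold to distinct $k$-ary trees.

\subsection{Trees and decorated words}

Explore a relaxed tree depth first, taking edges in order. Give the sink the number $0$, and number the internal nodes $1,\dots,n$ as they are completed. Write a letter $V$ whenever an internal node is completed. Write a letter $H$, decorated with the number of the target, whenever an edge leads to the sink or to a completed node.

The tree can be read back with a stack. A letter $H$ pushes its decoration. The $d$-th letter $V$ pops $k$ entries, which form the tuple of node $d$, and then pushes $d$. Call a nonempty decorated word \emph{admissible} if every $V$ finds at least $k$ entries, and every $H$ preceded by $d$ letters $V$ has its decoration in $\{0,\dots,d\}$. The \emph{height} of the word is the final size of the stack minus one. Thus $H$ raises the height by $1$ and $V$ lowers it by $q$. Relaxed trees of size $n$ correspond bijectively to admissible words of height $0$ with $n$ letters $V$.

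\begin{prop}\label{prop:rec}
Define $U_n(h)$ by $U_0(h)=1$ for $h\ge0$, by $U_n(-1)=0$, and by
\begin{equation}\label{eq:rec}
U_n(h)=(n+1)U_n(h-1)+U_{n-1}(h+q)-\beta_nU_{n-1}(h-1)\qquad(n\ge1,\ h\ge0).
\end{equation}
Then $U_n(0)=r_n$ if $\beta_n=0$, and $U_n(0)=c_n$ if $\beta_n=n-1$.
\end{prop}

\begin{proof}
Let $U_n(h)$ count the admissible words of height $h$ with $n$ letters $V$, where in the compacted case the tuples must be distinct. The words ending in $H$ contribute $(n+1)U_n(h-1)$. The others arise by appending $V$ to a word counted by $U_{n-1}(h+q)$.

In the compacted case we must discard the extensions in which node $n$ repeats an earlier tuple. There are none for $n=1$, so let $n\ge2$. If the last $V$ is not directly preceded by $H^k$, then it pops the entry $n-1$, which occurs in no earlier tuple. Otherwise the word is one counted by $U_{n-1}(h-1)$ followed by $H^kV$, and exactly $n-1$ choices of the $k$ decorations give a repetition.
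\end{proof}

Until Section~\ref{sec:dfa} we take $u_n=U_n(0)$ and assume only that
\begin{equation}\label{eq:beta}
\beta_1=0,\qquad \beta_n=bn+b'\in[0,n]\quad\text{for }n\ge2,\qquad b,b'\in\Q .
\end{equation}
We prove Theorems~\ref{theo:main} and~\ref{theo:modes} in this generality, with
\begin{equation}\label{eq:alpha}
\alpha=\frac{2k-1}{3}-\frac{b_*}{4},\qquad\text{where $b_*=b$ if $k=2$, and $b_*=0$ if $k\ge3$.}
\end{equation}

\subsection{Transfer operators}

Put $\theta=q/k$ and $\tau_n=\beta_n(\theta/n)^k$, so that $\tau_n=O(1/n)$. Define $f_n$ by
\begin{equation}\label{eq:norm}
U_n(h)=n!^{\,q}\lambda^n\Big(\frac{n+1}{\theta}\Big)^hf_n(h).
\end{equation}
Since $\lambda=\theta^{-q}/(1-\theta)$, the recurrence becomes
\begin{equation}\label{eq:frec}
f_n(h)-\theta f_n(h-1)=(1-\theta)\Big(\frac n{n+1}\Big)^h\big(f_{n-1}(h+q)-\tau_nf_{n-1}(h-1)\big),
\end{equation}
with $f_0(h)=\theta^h$. We work in the real space $\ell^2=\ell^2(\{0,1,2,\dots\})$. Let $S$ be the shift given by $(Sf)(0)=0$ and $(Sf)(h)=f(h-1)$. Let $D_n$ be multiplication by $(n/(n+1))^h$, and let $G=(1-\theta)(1-\theta S)^{-1}$. These three operators have norm at most $1$, and
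\[
f_n=T_nf_{n-1},\qquad T_n=GD_n\big((S^*)^q-\tau_nS\big).
\]
The negative term disappears after conjugation by $G$.

\begin{lemma}\label{lem:cone}
The matrices of $G$ and $G^{-1}T_nG$ have non-negative entries. For $n\ge1$, every entry of $G^{-1}f_n$ is strictly positive.
\end{lemma}

\begin{proof}
The entry of $G$ at $(h,h')$ is $(1-\theta)\theta^{h-h'}$ for $h\ge h'$ and zero otherwise. With $d=h+q-h'$, the entry of $G^{-1}T_nG=D_n((S^*)^q-\tau_nS)G$ is therefore zero for $d<0$ and
\[
\Big(\frac n{n+1}\Big)^h(1-\theta)\,\theta^d\,\big(1-\beta_nn^{-k}\mathbf 1_{d\ge k}\big)>0\qquad\text{for }d\ge0 .
\]
In particular, the column $h'=0$ is strictly positive. The last claim follows by induction from $G^{-1}f_0=(k,0,0,\dots)$.
\end{proof}

\section{Heuristic picture}\label{sec:heur}

Nothing in this section is used in the proofs.

\subsection{Why all Airy roots appear}

The operator $G(S^*)^q$ performs one step of a random walk with centred geometric increments of variance $2\sigma$, and $D_n$ is close to $1-h/n$. On functions of $x=hn^{-1/3}$ we therefore expect
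\[
T_n\approx1-n^{-2/3}\big(-\sigma\partial_x^2+x\big).
\]
With a Dirichlet condition at $0$, the operator in parentheses has eigenvalues $-p_j/3$. Multiplying the factors $1+\frac13p_jn^{-2/3}$ suggests one solution of size roughly $e^{p_jn^{1/3}}$ for each $j$.

If the boundary condition is dropped, there is a solution of size $e^{pn^{1/3}}$ for every complex $p$. Its value at $h=-1$ is roughly proportional to $\Ai(\sigma^{-1/3}p/3)$. At $p=p_j$ this value is small, and we can try to cancel it by adding solutions with parameters $p_j-\xi$, where $\Re\xi>0$. Finding their weights requires a division by the Airy function. This can only fail when $p_j-\xi$ is another root, which explains the domains $\Omega_j$.

\subsection{Remarks on the constants}

The picture above says nothing about the $\gamma_j$, which depend on the initial values. In Section~\ref{sec:proof} they arise from linear forms on $\ell^2$. Once \eqref{eq:truncated} is proved, it expresses $\gamma$ as the limit of an explicit quotient with error $O(e^{-\rho n^{1/3}})$, so that a term of index $O(d^3)$ yields $d$ digits. For $k=2$ one may take any $\rho<3(a_1-a_2)\approx5.2495$. The numerical estimates in~\cite{EFW} are $\gamma\approx166.952$ for relaxed and $\gamma\approx173.127$ for compacted binary trees. Our implied constants are not explicit, and we do not certify these digits.

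\section{Construction of approximate solutions}\label{sec:approx}

From now on $n$ is large and
\[
X=n^{1/3},\qquad\eps=n^{-1/3},\qquad N=\lfloor\sqrt n\rfloor .
\]
A quantity is \emph{negligible} if it is $O(e^{-\sqrt n})$. It is then $O(e^{-RX})$ for every fixed $R$. The letters $C,c$ denote positive constants that may change from line to line. The complex parameter $p$ always ranges over a fixed compact set, and all estimates are uniform in $p$.

\subsection{Exact solutions away from the boundary}

Put $\nu=\alpha+k/2+2/3$ and, using principal branches,
\[
W_n(z)=\Gamma(z-n-1)\,z^{kn}\prod_{m=1}^n\big(1-\beta_mz^{-k}\big)\cdot(z/k)^{-z}e^{(2-k)z}(\theta z)^\nu .
\]
We have $(z-n-1)W_n(z)=(z^k-\beta_n)W_{n-1}(z)$. Hence $z^hW_n(z)$ satisfies \eqref{eq:rec} for every $h$, although it does not vanish at $h=-1$.

We study $W_n$ at $z=ne^{-s}/\theta$ for small $s$. Write $y=q(e^s-1)$, and define $\varphi$ by $\varphi(0)=0$ and $\varphi'(s)=-\theta^{-1}e^{-s}(y+\log(1-y))$. This function has rational Taylor coefficients, and
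\begin{equation}\label{eq:phi}
\varphi(s)=\sigma\Big(\frac{s^3}3+\frac{q\,s^4}6+\frac{(6q^2+4q+1)s^5}{60}+\cdots\Big).
\end{equation}

\begin{lemma}\label{lem:stirling}
There are $s_0,C_0>0$ such that, uniformly for $|s|\le s_0$,
\begin{align*}
W_n(ne^{-s}/\theta)&=C_0\,n!^{\,q}\lambda^nn^{\nu-1-k/2}\exp\big(n\varphi(s)+\chi(n,s)\big),\\
\chi(n,s)&=\sum_{l=0}^N\chi_l(s)n^{-l}+O(e^{-\sqrt n}).
\end{align*}
The functions $\chi_l$ are holomorphic on this disc and have rational Taylor coefficients. They satisfy $\chi_0(s)=qs/3+O(s^2)$ and $|\chi_l(s)|\le(Cl)^l$ for $l\ge1$.
\end{lemma}

\begin{proof}
Let $\Sigma(w)=\log\Gamma(w)-(w-\frac12)\log w+w-\frac12\log2\pi$. Stirling's series with its remainder bound \cite[\S5.11]{DLMF} gives, for $|\arg w|\le\pi/4$, $|w|\ge1$ and every $M\ge1$,
\[
\Sigma(w)=\sum_{1\le l<M}g_lw^{-l}+O\big((CM/|w|)^M\big),\qquad g_l\in\Q,\quad|g_l|\le(Cl)^l .
\]
Take $w=z-n=ne^{-s}(1-y)/q$, so that $\Gamma(z-n-1)=\Gamma(w)/(w-1)$. Then
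\[
w^we^{-w}z^{kn}(z/k)^{-z}e^{(2-k)z}=n^{qn}e^{nE(z/n)},
\]
where $E(v)=(v-1)\log(v-1)+1+k\log v-v\log(v/k)-qv$. One checks that $E(1/\theta)=\log\lambda-q$ and $E'(e^{-s}/\theta)=y+\log(1-y)$. Thus $E(z/n)=\log\lambda-q+\varphi(s)$. Since $n^{qn}e^{-qn}=n!^{\,q}(2\pi n)^{-q/2}e^{-q\Sigma(n)}$, the first formula holds with $C_0=(2\pi)^{(1-q)/2}q^{3/2}e^{-b_*/8}$ and
\begin{align*}
\chi(n,s)={}&\big(\tfrac32-\nu\big)s-\tfrac32\log(1-y)+\tfrac{b_*}8\\
&+\Sigma(w)-q\Sigma(n)-\log(1-1/w)+\sum_{m\le n}\log(1-\beta_mz^{-k}).
\end{align*}
The first three terms of the second line have expansions of the required kind, starting at order $n^{-1}$. The last term equals
\[
-\sum_{d\ge1}\frac{(\theta e^s)^{kd}}{d}\,n^{-kd}\sum_{m=2}^n(bm+b')^d .
\]
By Faulhaber's formula, the inner sum is a polynomial in $n$ of degree at most $d+1$, with rational coefficients bounded by $(Cd)^{d+1}$. So the $d$-th summand contains only powers $n^{-l}$ with $l\ge qd-1$. The coefficient of $n^{-l}$ thus involves only $d\le l+1$, and it is at most $(Cl)^l$ for $l\ge1$. The powers with $l>N$ coming from $d\le N+1$ total at most $(CN)^{N+4}n^{-N-1}$. The summands with $d>N+1$ are bounded by $n(C/n)^d$, because $0\le\beta_m\le n$. Both contributions are negligible.

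The power $n^0$ occurs only for $k=2$ and $d=1$, with coefficient $-be^{2s}/8$. Hence
\[
\chi_0(s)=\big(\tfrac32-\nu\big)s-\tfrac32\log(1-y)-\tfrac{b_*}8(e^{2s}-1).
\]
By \eqref{eq:alpha}, $\chi_0'(0)=3k/2-\nu-b_*/4=q/3$.
\end{proof}

Let $\Cc=\{1+re^{\pm\ii\pi/3}:r\ge0\}$, oriented upwards, and let $\Cc_n$ be its part with $r\le n^{1/4}$. For a polynomial $F$ in $t$ put
\[
[F]_p=\frac1{2\pi\ii}\int_{\Cc}F(t)\,e^{\sigma t^3/3-pt/3}\,dt .
\]
By the Airy integral \cite[9.5.4]{DLMF},
\[
A(p):=[1]_p=\sigma^{-1/3}\Ai(\sigma^{-1/3}p/3).
\]
The zeros of $A$ in $\C$ are exactly the $p_j$, and they are simple \cite[\S9.9]{DLMF}. For $h\ge-1$ define
\begin{align*}
I_n(p,h)&=\frac1{2\pi\ii}\int_{\Cc_n}\exp\Big(n\varphi(\eps t)+pX\big(e^{-\eps t/3}-1\big)+\chi(n,\eps t)-(h+1)\eps t\Big)\,dt,\\
\psi_n(p,h)&=n^{\alpha+1/3}e^{pX}\Big(\frac n{n+1}\Big)^hI_n(p,h).
\end{align*}

\begin{lemma}\label{lem:bulk}
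Write $x=(h+1)\eps$.
\begin{enumerate}
\item[(a)] We have $|I_n(p,h)|\le Ce^{-x}$, and $I_n(p,h)-A(p+3x)\to0$ uniformly for bounded $x$.
\item[(b)] The functions $\psi_n(p,\cdot)$, with their actual values at $h=-1$, satisfy \eqref{eq:frec} for all $h\ge0$ up to an error of negligible $\ell^2$ norm.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Cc_n$ we have $|\eps t|\le2n^{-1/12}$, so $n\varphi(\eps t)=\sigma t^3/3+o(|t|^3)$. Moreover $\Re t^3=-|t|^3+O(|t|^2)$ and $\Re t\ge1$, while the second and third terms of the exponent are $O(|t|)$. The integrand is therefore bounded by $Ce^{-c|t|^3-x}$. For fixed $t$ the exponent equals $\sigma t^3/3-pt/3-xt+o(1)$. This proves (a).

Let $Z_n$ be the image of $\Cc_n$ under $t\mapsto ne^{-\eps t}/\theta$. By Lemma~\ref{lem:stirling} and the choice of $\nu$,
\[
n!^{\,q}\lambda^n\Big(\frac{n+1}\theta\Big)^h\psi_n(p,h)=-\frac{\theta}{2\pi\ii\,C_0}\int_{Z_n}z^hW_n(z)\,e^{p(\theta z)^{1/3}}\,dz .
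\]
If the integral for $n-1$ were also taken along $Z_n$, then \eqref{eq:rec}, and hence \eqref{eq:frec}, would hold exactly. In the variable $s$ belonging to $n-1$, the path $Z_n$ is $\eps\,\Cc_n+\log(1-1/n)$. Its endpoints lie within $O(1/n)$ of those of $(n-1)^{-1/3}\Cc_{n-1}$. By Cauchy's theorem, changing the path adds integrals over two short segments, on which $|s|\sim n^{-1/12}$ and $\arg s\to\pm\pi/3$. There $\Re s\ge\eps$ and $(n-1)\Re\varphi(s)\le-cn^{3/4}$. So $\psi_{n-1}(p,h)$ changes by $O(\exp(-cn^{3/4}-x))$, uniformly for $h\ge-1$. This proves (b).
\end{proof}

\subsection{Boundary values as Laplace integrals}

Let $h\in\{-1,0\}$, and consider the formal power series in $v$
\[
Q(v)=\frac{\varphi(vt)}{v^3}-\frac{\sigma t^3}3+\frac pv\Big(e^{-vt/3}-1+\frac{vt}3\Big)+\sum_{l\ge0}\chi_l(vt)v^{3l}-(h+1)vt .
\]
It has no constant term, and its coefficients lie in $\Q[p,t]$. Write $e^{Q(v)}=\sum_{l\ge0}P_{h,l}\,v^l$ with $P_{h,l}\in\Q[p,t]$, and put
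\[
A_{h,l}(p)=[P_{h,l}]_p,\qquad K_h(p,\xi)=\sum_{l\ge1}A_{h,l}(p)\frac{\xi^{l-1}}{(l-1)!}.
\]
Note that $A_{h,0}=A$.

\begin{lemma}\label{lem:laplace}
The function $K_h$ is entire on $\C^2$. Uniformly for bounded $\zeta$ with $\Re\zeta\ge0$,
\[
I_n(p,h)=A(p)+\int_0^\zeta K_h(p,\xi)e^{-\xi X}\,d\xi+O\big(e^{-X\Re\zeta}\big).
\]
\end{lemma}

\begin{proof}
For $M\ge1$, let $Q_M$ be $Q$ with the sum over $l$ stopped at $l=M$. For a small constant $s_1\le s_0$ and $t\in\Cc$, the function $Q_M$ is holomorphic on the disc
\[
|v|\le\varrho:=\frac{s_1}{|t|+M^{1/3}} .
\]
On this disc $|vt|\le s_1$ and $|v|^3\le s_1^3/M$. By \eqref{eq:phi} and Lemma~\ref{lem:stirling},
\[
|Q_M(v)|\le Cs_1|t|^3+C|t|+C,
\]
with constants independent of $M$ and of small $s_1$. We fix $s_1$ so small that
\[
\big|e^{\sigma t^3/3-pt/3+Q_M(v)}\big|\le Ce^{-c|t|^3}.
\]
The Taylor coefficients of $e^{Q_M}$ up to order $M$ are the $P_{h,l}$. Cauchy's inequality gives
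\begin{equation}\label{eq:cauchy}
\big|P_{h,l}\,e^{\sigma t^3/3-pt/3}\big|\le Ce^{-c|t|^3}\varrho^{-l}\qquad(l\le M).
\end{equation}
Taking $M=l$ and integrating over $\Cc$, we obtain
\begin{equation}\label{eq:gevrey}
|A_{h,l}(p)|\le C^l\,l!^{1/3}\qquad(l\ge1).
\end{equation}
The $A_{h,l}$ are entire and the compact set for $p$ is arbitrary, so $K_h$ is entire.

Now take $M=N$. Up to a negligible relative error, the integrand of $I_n(p,h)$ is $\exp(\sigma t^3/3-pt/3+Q_N(\eps))$. On $\Cc_n$ we have $\eps/\varrho\le Cn^{-1/12}$. Replacing $e^{Q_N(\eps)}$ by its Taylor polynomial of degree $N$ therefore costs $O((Cn^{-1/12})^{N+1})$, which is negligible. On $\Cc\setminus\Cc_n$ we have $|t|\ge n^{1/4}$, $N\le|t|^2$ and $\eps/\varrho\le|t|$. By \eqref{eq:cauchy}, extending the integral of the polynomial to $\Cc$ costs at most
\[
C(N+1)\int_{\Cc\setminus\Cc_n}|t|^{|t|^2}e^{-c|t|^3}\,|dt|,
\]
which is negligible too. Hence
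\[
I_n(p,h)=\sum_{l=0}^NA_{h,l}(p)\,\eps^l+O(e^{-\sqrt n}).
\]

For $l\ge1$, integration by parts gives
\[
\eps^l=\int_0^\zeta\frac{\xi^{l-1}}{(l-1)!}e^{-\xi X}\,d\xi+e^{-\zeta X}\sum_{d=0}^{l-1}\frac{\zeta^d\eps^{l-d}}{d!}.
\]
Multiply by $A_{h,l}(p)$ and sum over $1\le l\le N$. The integrals add up to the one in the statement, except for the terms $l>N$ of $K_h$, which are negligible by \eqref{eq:gevrey}. Using \eqref{eq:gevrey} and $l!\le2^ld!\,N^{l-d}$, the remaining terms are bounded by
\[
e^{-X\Re\zeta}\sum_{d\ge0}\frac{(C|\zeta|)^d}{d!^{2/3}}\sum_{d'\ge1}\big(CN^{1/3}\eps\big)^{d'}=O\big(e^{-X\Re\zeta}\big).\qedhere
\]
\end{proof}

We need the first coefficients explicitly. For $h=-1$ we have $Q=Q^{(1)}v+Q^{(2)}v^2+\cdots$, where
\[
Q^{(1)}=\frac{\sigma q}6t^4+\frac p{18}t^2+\frac q3t,\qquad
Q^{(2)}=\frac{\sigma(6q^2+4q+1)}{60}t^5-\frac p{162}t^3+\frac{\chi_0''(0)}2t^2 .
\]
For $h=0$ one subtracts $t$ from $Q^{(1)}$. Integration by parts gives $\sigma[t^{l+2}]_p=\frac p3[t^l]_p-l\,[t^{l-1}]_p$. At $p=p_j$ we have $[1]_p=0$ and $[t]_p=-3A'(p_j)\ne0$. With $\hat p=p_j/(3\sigma)$ it follows that
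\begin{equation}\label{eq:moments}
\begin{array}{c|cccccc}
l&2&3&4&5&6&8\\\hline
{[t^l]_{p_j}/[t]_{p_j}}&0&\hat p&-2/\sigma&\hat p^{\,2}&-6\hat p/\sigma&-12\hat p^{\,2}/\sigma
\end{array}
\end{equation}
In particular,
\begin{equation}\label{eq:first}
K_{-1}(p_j,0)=0,\qquad K_0(p_j,0)=3A'(p_j).
\end{equation}
The first of these identities is the reason for the value of $\alpha$.

\subsection{Imposing the boundary condition}

Fix $j$. The domain $\Omega_j$ is star-shaped about $0$. For $\mu$ holomorphic on $\Omega_j$ and $h\in\{-1,0\}$, define
\[
(\Vc_h\mu)(\xi)=K_h(p_j,\xi)+A(p_j-\xi)\mu(\xi)+\int_0^\xi K_h(p_j-\eta,\xi-\eta)\,\mu(\eta)\,d\eta .
\]

\begin{lemma}\label{lem:volterra}
There is a holomorphic function $\mu_j$ on $\Omega_j$ with $\Vc_{-1}\mu_j=0$. The function
\[
B_j=\frac{\Vc_0\mu_j}{3A'(p_j)}
\]
is holomorphic on $\Omega_j$, and $B_j^{(l)}(0)=\delta_l(p_j)$ for polynomials $\delta_l\in\Q[p]$ that do not depend on $j$. The polynomials $\delta_0$ and $\delta_1$ are those of Theorem~\ref{theo:main}.
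\end{lemma}

\begin{proof}
The equation $\Vc_{-1}\mu=0$ reads
\[
\mu(\xi)=g(\xi,0)+\xi\int_0^1g(\xi,v)\,\mu(v\xi)\,dv,\qquad
g(\xi,v)=-\frac{K_{-1}(p_j-v\xi,(1-v)\xi)}{A(p_j-\xi)} .
\]
The only zero of the denominator in $\Omega_j$ is the simple zero $\xi=0$, where the numerator vanishes by \eqref{eq:first}. So $g$ is holomorphic on $\Omega_j\times\C$. On a compact star-shaped subset of $\Omega_j$, let $C$ bound $|g|$ for $0\le v\le1$. By induction, the $d$-th term of the Neumann series is at most $C^{d+1}|\xi|^d/d!$. The series converges locally uniformly and defines $\mu_j$.

We have $[t^l]_p=(-3)^lA^{(l)}(p)$ and $27\sigma A''=pA$. Hence $A$, the $A_{h,l}$, and all their derivatives belong to $\Q[p]A+\Q[p]A'$. After division by $A'(p_j)$, the Taylor coefficients of $A$ at $p_j$ and of $K_h$ at $(p_j,0)$ are thus values at $p_j$ of rational polynomials independent of $j$. By \eqref{eq:first}, the coefficient of $\xi^{l+1}$ in $\Vc_{-1}\mu_j$ contains the $l$-th Taylor coefficient of $\mu_j$ with the factor $-A'(p_j)$, and otherwise only lower ones. By induction, the Taylor coefficients of $\mu_j$, and then those of $B_j$, have the stated form.

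By \eqref{eq:first}, $B_j(0)=1$. The coefficients of $\xi$ in $\Vc_{-1}\mu_j$ and in $\Vc_0\mu_j-\Vc_{-1}\mu_j$, evaluated with \eqref{eq:moments}, give
\begin{align*}
\mu_j(0)&=-3\,\frac{[Q^{(2)}+\frac12(Q^{(1)})^2]_{p_j}}{[t]_{p_j}}=\frac{3q^2+12q+8}{90}\,\sigma\hat p^{\,2},\\
B_j'(0)&=\mu_j(0)+\frac{[tQ^{(1)}-\frac12t^2]_{p_j}}{[t]_{p_j}}=\frac{3q^2+27q+23}{90}\,\sigma\hat p^{\,2}.
\end{align*}
Substituting $q=k-1$ and $\sigma\hat p^{\,2}=2p_j^2/(9kq)$ yields $\delta_1$.
\end{proof}

For fixed $R>0$ we can now define the approximate solutions
\[
\phi_{j,n}(h)=\Re\Big(\psi_n(p_j,h)+\int_0^{(1+\ii)R}\mu_j(\eta)\,\psi_n(p_j-\eta,h)\,d\eta\Big).
\]
Restricted to $h\ge0$, they are elements of $\ell^2$. Let $\iota_n:\ell^2\to L^2(0,\infty)$ be the isometry $(\iota_nf)(x)=\eps^{-1/2}f(\lfloor x/\eps\rfloor)$, and put
\[
\kappa_{j,n}=n^{\alpha+1/2}e^{p_jX},\qquad\Ac_j(x)=A(p_j+3x).
\]

\begin{prop}\label{prop:approx}
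As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $\iota_n\phi_{j,n}/\kappa_{j,n}\to\Ac_j$ in $L^2(0,\infty)$.
\item[(b)] $\|\phi_{j,n}-T_n\phi_{j,n-1}\|=O\big(n^{\alpha+1/3}e^{(p_j-R)X}\big)$.
\item[(c)] $\phi_{j,n}(0)=3A'(p_j)\,n^\alpha e^{p_jX}\big(L_{j,R}(n)+O(Xe^{-RX})\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bulk}(a), the integral over $\eta$ is $O(\eps\,n^{\alpha+1/3}e^{p_jX}e^{-(h+1)\eps})$. Part (a) follows from the same lemma by dominated convergence.

Let $h\in\{-1,0\}$. Apply Lemma~\ref{lem:laplace} to $I_n(p_j-\eta,h)$ with $\zeta=(1+\ii)R-\eta$. Uniformly on the segment of integration,
\[
e^{-\eta X}I_n(p_j-\eta,h)=e^{-\eta X}A(p_j-\eta)+\int_\eta^{(1+\ii)R}K_h(p_j-\eta,\xi-\eta)e^{-\xi X}\,d\xi+O(e^{-RX}).
\]
Integrate against $\mu_j$, add the case $\eta=0$, and exchange the order of integration. Since $A(p_j)=0$, this gives
\[
\phi_{j,n}(h)=n^{\alpha+1/3}e^{p_jX}\Big(\frac n{n+1}\Big)^h\Big(\Re\int_0^{(1+\ii)R}(\Vc_h\mu_j)(\xi)e^{-\xi X}\,d\xi+O(e^{-RX})\Big).
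\]
For $h=0$ this is (c). For $h=-1$ it shows that $\phi_{j,n}(-1)=O(n^{\alpha+1/3}e^{(p_j-R)X})$.

The recurrence \eqref{eq:frec} is linear with real coefficients. By Lemma~\ref{lem:bulk}(b), the $\phi_{j,n}$ satisfy it up to a negligible error. Replacing the values at $-1$ by zero affects only the equation with $h=0$, and by the amount just estimated. Applying the bounded operator $(1-\theta S)^{-1}$ gives (b).
\end{proof}

\section{Proof of the expansions for trees}\label{sec:proof}

We use one standard fact. The operator $-\sigma\partial_x^2+x$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$, is self-adjoint with compact resolvent. Its eigenfunctions are the $\Ac_j$, with eigenvalues $-p_j/3$. They are therefore orthogonal, and the variational principle \cite[Section~XIII.1]{RS} gives
\begin{equation}\label{eq:minmax}
\int_0^\infty\big(\sigma F'^2+xF^2\big)\,dx\ge-\frac{p_{J+1}}3\int_0^\infty F^2\,dx
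\end{equation}
for every $F\in H_0^1(0,\infty)$ orthogonal to $\Ac_1,\dots,\Ac_J$.

In the next two subsections we fix $J\ge1$, a number $p_*$ with $p_{J+1}<p_*<p_J$, and $R>p_1-p_{J+1}$. Let $\Ec_n\subset\ell^2$ be the span of $\phi_{1,n},\dots,\phi_{J,n}$.

\subsection{Upper bound for the remainder}

\begin{lemma}\label{lem:gap}
For all large $n$ and all $w\perp\Ec_n$,
\[
\|T_{n+1}w\|\le e^{p_*((n+1)^{1/3}-n^{1/3})}\,\|w\| .
\]
\end{lemma}

\begin{proof}
Suppose that for infinitely many $n$ the inequality fails for a unit vector $w=w_n\perp\Ec_n$. Put $g=D_{n+1}(S^*)^qw$ and $f=Gg$. Since $\|T_{n+1}w-f\|\le\tau_{n+1}=O(\eps^3)$, we have
\[
1-\|f\|^2\le\big(-\tfrac23p_*+o(1)\big)\eps^2 .
\]
Now $g=f+q(f-Sf)$, and $2\langle f,f-Sf\rangle=\|f-Sf\|^2$ because $S$ is an isometry. Hence $\|g\|^2=\|f\|^2+2\sigma\|f-Sf\|^2$. Also $1-\|g\|^2=\sum_h\omega_n(h)w(h)^2$, where
\[
\omega_n(h)=1\quad(h<q),\qquad\omega_n(h)=1-\Big(\frac{n+1}{n+2}\Big)^{2(h-q)}\quad(h\ge q).
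\]
Together these give
\begin{equation}\label{eq:energy}
\sigma\,\frac{\|f-Sf\|^2}{\eps^2}+\sum_{h\ge0}\frac{\omega_n(h)}{2\eps^2}\,w(h)^2\le-\frac{p_*}3+o(1).
\end{equation}
In particular $\|f-Sf\|=O(\eps)$, so $\|S^qg-f\|\le2q\|f-Sf\|=O(\eps)$. Since $(1-a)^2\le1-a^2$ for $0\le a\le1$, we also have $\|w-S^qg\|^2\le\sum_h\omega_n(h)w(h)^2=O(\eps^2)$. Thus $\|w-f\|=O(\eps)$.

Let $F_n$ be the piecewise linear function with $F_n(0)=0$ and $F_n((h+1)\eps)=\eps^{-1/2}f(h)$. Then $\|F_n'\|=\|f-Sf\|/\eps$ and $\|F_n-\iota_nw\|=O(\eps)$. So the $F_n$ are bounded in $H_0^1(0,\infty)$.

Fix $M>0$. Uniformly for $h\eps\le M$ we have $\omega_n(h)/(2\eps^2)\ge h\eps-o(1)$. As $\omega_n$ increases on $h\ge q$, we have $\omega_n(h)\ge M\eps^2$ for all $h\ge M/\eps$ once $n$ is large. By \eqref{eq:energy}, $\sum_{h\ge M/\eps}w(h)^2\le C/M$ with $C$ independent of $M$. This tail bound and Rellich's theorem give a subsequence along which $F_n$ converges weakly in $H_0^1$ and strongly in $L^2(0,\infty)$ to some $F$. Then also $\iota_nw\to F$ in $L^2$. Hence $\|F\|=1$, and $F\perp\Ac_1,\dots,\Ac_J$ by Proposition~\ref{prop:approx}(a).

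Restrict the sum in \eqref{eq:energy} to $h\eps\le M$, pass to the limit using weak lower semicontinuity of $\|F_n'\|$, and let $M\to\infty$. We obtain $\int(\sigma F'^2+xF^2)\le-p_*/3$, which contradicts \eqref{eq:minmax}.
\end{proof}

\begin{prop}\label{prop:stable}
For every sufficiently large $n_0$ there are bounded linear forms $\Lambda_1,\dots,\Lambda_J$ on $\ell^2$ with the following property. If $g_{n_0}\in\ell^2$ and $g_n=T_ng_{n-1}$ for $n>n_0$, then
\[
\Big\|g_n-\sum_{j=1}^J\Lambda_j(g_{n_0})\,\phi_{j,n}\Big\|=O\big(n^{2/3}e^{p_*X}\big).
\]
Moreover, $\Lambda_1$ is not the zero form.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:approx}(a), the Gram matrix of the vectors $\phi_{j,n}/\kappa_{j,n}$ tends to an invertible diagonal matrix. For large $n$ we may thus write uniquely
\[
g_n=\sum_{j\le J}x_{j,n}\phi_{j,n}+w_n,\qquad w_n\perp\Ec_n .
\]
Put $Y_n=\sum_j|x_{j,n}|+e^{-p_*X}\|w_n\|$. The constants below depend neither on $n_0$ nor on $g_{n_0}$. Applying $T_{n+1}$ gives
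\[
\sum_j(x_{j,n+1}-x_{j,n})\phi_{j,n+1}+w_{n+1}=T_{n+1}w_n+e_n,
\]
where $e_n=\sum_jx_{j,n}(T_{n+1}\phi_{j,n}-\phi_{j,n+1})$. By Proposition~\ref{prop:approx}(b) and the choice of $R$, we have $\|e_n\|\le CY_ne^{p_{J+1}X}$. We project onto $\Ec_{n+1}$ and onto its orthogonal complement, and use Lemma~\ref{lem:gap}:
\begin{align}
|x_{j,n+1}-x_{j,n}|&\le CY_n\,e^{p_*X}/\kappa_{j,n},\label{eq:increment}\\
e^{-p_*(n+1)^{1/3}}\|w_{n+1}\|&\le e^{-p_*X}\|w_n\|+CY_n\,e^{(p_{J+1}-p_*)X}.\notag
\end{align}
Since $p_{J+1}<p_*<p_j$ for $j\le J$, it follows that $Y_{n+1}\le(1+Ce^{-cX})Y_n$. Hence $Y_n\le CY_{n_0}$ for all $n\ge n_0$, and in particular $\|w_n\|=O(e^{p_*X})$.

By \eqref{eq:increment}, $x_{j,n}$ converges. Its limit $\Lambda_j(g_{n_0})$ is a bounded linear function of $g_{n_0}$. Summing \eqref{eq:increment} from $n$ onwards gives
\[
|x_{j,n}-\Lambda_j(g_{n_0})|\le CY_{n_0}\,n^{2/3}e^{p_*X}/\kappa_{j,n}.
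\]
As $\|\phi_{j,n}\|=O(\kappa_{j,n})$, this proves the estimate. For $g_{n_0}=\phi_{1,n_0}$ we have $x_{1,n_0}=Y_{n_0}=1$. The last inequality at $n=n_0$ then shows that $|1-\Lambda_1(\phi_{1,n_0})|<1$ if $n_0$ is large.
\end{proof}

\subsection{Positivity of the leading constant}

\begin{lemma}\label{lem:positive}
For the sequence $f_n$ of \eqref{eq:norm} we have $\Lambda_1(f_{n_0})>0$.
\end{lemma}

\begin{proof}
Let $g\in\ell^2$ be non-negative and put $g_{n_0}=Gg$. By Lemma~\ref{lem:cone}, every $g_n$ is non-negative. By Propositions~\ref{prop:stable} and~\ref{prop:approx}(a), $\iota_ng_n/\kappa_{1,n}\to\Lambda_1(Gg)\Ac_1$ in $L^2$. Since $\Ac_1>0$ on $(0,\infty)$, we get $\Lambda_1(Gg)\ge0$.

The form $\Lambda_1\circ G$ is therefore the scalar product with a non-negative vector. This vector is not zero, because $\Lambda_1\neq0$ and $G$ is invertible. All entries of $G^{-1}f_{n_0}$ are positive by Lemma~\ref{lem:cone}, and the claim follows.
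\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{theo:modes} under \eqref{eq:beta}]
The assertions about $B_j$ are in Lemma~\ref{lem:volterra}. From the definition of $L_{j,R}$ and $B_j(0)=1$,
\begin{equation}\label{eq:Lfacts}
L_{j,R}(n)\to1,\qquad L_{j,R'}(n)-L_{j,R}(n)=O(e^{-RX})\quad\text{for }R'>R .
\end{equation}
Given $J$ and $R>p_1-p_{J+1}$, choose $R'>\max(R,p_1-p_{J+2})$ and $p_*\in(p_{J+2},p_{J+1})$. Apply Proposition~\ref{prop:stable} to $f_n$ with the parameters $J+1$, $p_*$, $R'$, and read off the coordinate $h=0$. By Proposition~\ref{prop:approx}(c),
\[
\frac{u_n}{n!^{\,q}\lambda^n}=f_n(0)=n^\alpha\sum_{j=1}^{J+1}\gamma_j\,e^{p_jX}L_{j,R'}(n)+O\big(n^{2/3}e^{p_*X}\big),
\qquad\gamma_j=3A'(p_j)\Lambda_j(f_{n_0}).
\]
By \eqref{eq:Lfacts} we may drop the term $j=J+1$ and replace $R'$ by $R$, at a cost $O(n^\alpha e^{p_{J+1}X})$. This is \eqref{eq:modes}.

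Subtracting two such formulas and using \eqref{eq:Lfacts} shows, successively for $j=1,2,\dots$, that $\gamma_j$ does not depend on the choices made. Finally $\Ai'(a_1)>0$, so $\gamma_1>0$ by Lemma~\ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} under \eqref{eq:beta}]
Use \eqref{eq:modes} with $J=1$. Watson's lemma applied to $L_{1,R}(n)$ gives \eqref{eq:poincare}.

For \eqref{eq:truncated}, choose $\rho'$ with $\rho<\rho'<p_1-p_2$. The disc $|\xi|\le\rho'$ lies in $\Omega_1$, so $|\delta_l(p_1)|/l!\le C\rho'^{-l}$. Deform the path of integration into the segments from $0$ to $\rho$ and from $\rho$ to $(1+\ii)R$. The second segment contributes $O(e^{-\rho X})$, whence
\[
L_{1,R}(n)=\sum_{l\ge0}\frac{\delta_l(p_1)}{l!}\,X\int_0^\rho\xi^le^{-\xi X}\,d\xi+O(e^{-\rho X}).
\]
For $l\ge\rho X$ the integrand increases on $[0,\rho]$. These terms therefore total $O(X(\rho/\rho')^{\rho X}e^{-\rho X})$, which is $O(e^{-\rho X})$. For $l<\rho X$ we have
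\[
X\int_\rho^\infty\xi^le^{-\xi X}\,d\xi=e^{-\rho X}\sum_{d=0}^l\frac{l!\,\rho^{l-d}}{(l-d)!\,X^d}\le(l+1)\rho^le^{-\rho X}.
\]
So these integrals can be extended to infinity at a total cost $O(e^{-\rho X})$. The $l$-th term then equals $\delta_l(p_1)X^{-l}$.
\end{proof}

By Proposition~\ref{prop:rec}, this settles the cases $u_n=r_n$, where $b=0$, and $u_n=c_n$, where $b=1$.

\section{Minimal automata of finite languages}\label{sec:dfa}

It remains to bring $m_n$ under \eqref{eq:beta}. We use the following characterization \cite[Lemma~2.3]{Lis}, \cite[Lemma~6.1]{EFW}. A complete deterministic automaton is the minimal automaton of a finite language if and only if
\begin{itemize}
\item it has a unique non-final sink and no cycles except the loops at the sink,
\item every state is reachable from the initial state, and
\item distinct states accept distinct languages.
\end{itemize}
The first two conditions describe a relaxed $k$-ary tree together with a set of final internal nodes.

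Define the \emph{signature} of a state as its tuple together with the information whether it is final. The sink is non-final and has tuple $(0,\dots,0)$. The third condition holds exactly when all signatures are distinct. Indeed, equal signatures give equal languages. Conversely, suppose two distinct states accept the same language, and choose them so that the sum of their numbers in the exploration is minimal. Their corresponding children accept equal languages and have a smaller sum, so they coincide. The two states then have the same signature.

The resulting recurrence is the one of \cite{EFWdfa,GW}.

\begin{prop}\label{prop:dfa}
If $\beta_1=0$ and $\beta_n=n/2$ for $n\ge2$, then $m_n=2^{n-1}U_n(0)$ for $n\ge1$.
\end{prop}

\begin{proof}
Let $M_n(h)$ count the admissible words of height $h$ with $n$ letters $V$, each marked final or non-final, in which the nodes $0,\dots,n$ have distinct signatures. Node $1$ has tuple $(0,\dots,0)$ and must be final, so $M_1=U_1$.

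For $n\ge2$ we argue as in Proposition~\ref{prop:rec}. A new letter $V$ has two possible marks. It can repeat a signature only if it follows $H^k$, and in that case exactly $n$ choices of mark and decorations are forbidden. Hence
\[
M_n(h)=(n+1)M_n(h-1)+2M_{n-1}(h+q)-nM_{n-1}(h-1).
\]
Dividing by $2^{n-1}$ gives \eqref{eq:rec}.
\end{proof}

Thus \eqref{eq:beta} holds with $b=1/2$, and the proofs of Theorems~\ref{theo:main} and~\ref{theo:modes} are complete. Comparing the three families gives the following consequence.

\begin{coro}
For every $k\ge3$, the proportions $c_n/r_n$ and $m_n/(2^{n-1}r_n)$ converge to positive limits. For $k=2$ they are asymptotic to positive multiples of $n^{-1/4}$ and $n^{-1/8}$, respectively.
\end{coro}

On the basis of numerical data, Liskovets~\cite{Lis} proposed a relation of the form $m_n\sim K\,2^{n-1}r_n$ with $K>0$. It is known to fail for two letters~\cite{EFWdfa}. The corollary shows that it holds for every larger alphabet.

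\begin{thebibliography}{99}

\bibitem{Costin}
O.~Costin.
\emph{Asymptotics and Borel Summability}.
Chapman \& Hall/CRC, 2009.

\bibitem{EFWdfa}
A.~Elvey Price, W.~Fang, and M.~Wallner.
Asymptotics of minimal deterministic finite automata recognizing a finite binary language.
In \emph{AofA 2020}, LIPIcs 159, 11:1--11:13, 2020.

\bibitem{EFW}
A.~Elvey Price, W.~Fang, and M.~Wallner.
Compacted binary trees admit a stretched exponential.
\emph{J. Combin. Theory Ser. A}, 177:105306, 2021. arXiv:1908.11181.

\bibitem{FSS}
P.~Flajolet, P.~Sipala, and J.-M. Steyaert.
Analytic variations on the common subexpression problem.
In \emph{ICALP 1990}, LNCS 443, 220--234, 1990.

\bibitem{FYZ}
M.~Fuchs, G.-R. Yu, and L.~Zhang.
On the asymptotic growth of the number of tree-child networks.
\emph{European J. Combin.}, 93:103278, 2021.

\bibitem{GGKW}
A.~Genitrini, B.~Gittenberger, M.~Kauers, and M.~Wallner.
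Asymptotic enumeration of compacted binary trees of bounded right height.
\emph{J. Combin. Theory Ser. A}, 172:105177, 2020.

\bibitem{GW}
M.~Ghosh Dastidar and M.~Wallner.
Asymptotics of relaxed $k$-ary trees.
In \emph{AofA 2024}, LIPIcs 302, 15:1--15:13, 2024. arXiv:2404.08415.

\bibitem{ISV}
D.~Ioffe, S.~Shlosman, and Y.~Velenik.
An invariance principle to Ferrari--Spohn diffusions.
\emph{Comm. Math. Phys.}, 336:905--932, 2015.

\bibitem{Lis}
V.~A. Liskovets.
Exact enumeration of acyclic deterministic automata.
\emph{Discrete Appl. Math.}, 154:537--551, 2006.

\bibitem{MS}
V.~J. Maci\'a and B.~Stufler.
Full asymptotic enumeration of tree-child networks via an Airy semigroup.
arXiv:2612.06641, 2026.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.

\bibitem{PV}
M.~Pons Viver.
Counting tree-child and reticulation visible networks.
arXiv:2611.32460, 2026.

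\bibitem{RS}
M.~Reed and B.~Simon.
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}.
Academic Press, 1978.

\end{thebibliography}

\end{document}
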